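\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbh}{\mathbb H}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}

\title[Cucker--Smale alignment in nonpositive curvature]{Unconditional alignment for the Cucker--Smale model on nonpositively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cucker--Smale model on Cartan--Hadamard manifolds of pinched negative curvature, on symmetric spaces of nonpositive curvature, and on their products. For a positive non-increasing communication weight, we prove that all solutions align if and only if the weight is not integrable. This answers a question of Ahn, Ha, Park and Shim, whose result on hyperbolic space requires a weight bounded away from zero. In pinched negative curvature we show that every flock then either stops or converges to a single file moving along a geodesic. On hyperbolic space each of the two outcomes can be robust, depending on the weight, and no weight guarantees a bounded diameter.
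\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cucker--Smale model for $N\geq2$ agents on a Riemannian manifold $M$, as formulated by Ha, Kim and Schl\"oder \cite{HKS}:
\begin{equation}\label{eqn:model}
\dot x_i=v_i,\qquad \nabla_t v_i=\frac1N\sum_{j=1}^N\psi(d_{ij})\,(P_{ij}v_j-v_i),\qquad i=1,\dots,N.
\end{equation}
Here $d_{ij}$ is the distance between $x_i$ and $x_j$, $\nabla_t$ is the covariant derivative along $x_i$, and $P_{ij}$ is the parallel transport from $x_j$ to $x_i$ along the minimizing geodesic. The function $\psi$ is the communication weight. Set
\[
w_{ij}=\|P_{ij}v_j-v_i\|=w_{ji}.
\]
A solution \emph{aligns} if $w_{ij}(t)\to0$ as $t\to\infty$ for all $i,j$. It \emph{flocks} if, in addition, all distances $d_{ij}$ stay bounded.

In Euclidean space the long-time behaviour is well understood \cite{CS,HL}. For a positive non-increasing weight, all solutions flock exactly when
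\begin{equation}\label{eqn:tail}
\int_0^\infty\psi(r)\dd r=\infty .
\end{equation}
The proof bounds the diameter of the group first, and then deduces alignment from the resulting lower bound on $\psi(d_{ij})$.

Much less is known on curved spaces. The general alignment criterion of \cite{HKS,AHS} assumes \emph{a priori} that $\psi(d_{ij})$ stays bounded away from zero and that $\sum w_{ij}^2$ has a bounded time derivative. Ahn, Ha, Park and Shim \cite{AHPS} verified the second assumption on the hyperbolic space $\bbh^n$, and so obtained alignment for weights with a positive lower bound. In their concluding section they asked whether this lower bound can be removed. It excludes every weight that decays to zero, including the decaying weights of \cite{CS}. They also showed that on $\bbh^2$ a solution which is assumed to flock either stops or becomes asymptotically coplanar in the hyperboloid model. For variable curvature, Ahn and Shim \cite{AS1} recently proved flocking after adding a bonding force that confines the agents. In \cite{AS2} they obtained a weighted form of alignment for a different interaction law.

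We show that \eqref{eqn:tail} is the exact condition for unconditional alignment of \eqref{eqn:model} on $\bbh^n$. The same holds on every Cartan--Hadamard manifold of pinched negative curvature, on every symmetric space of nonpositive curvature (such as the positive definite matrices), and on products of these (Theorem \ref{thm:main}). No confinement or \emph{a priori} assumption is needed. In pinched negative curvature we also identify the asymptotic states, in every dimension (Theorem \ref{thm:file}).

The Euclidean argument cannot give these results, because the diameter may be unbounded for any weight (Proposition \ref{prop:spread}). We first prove that all speeds have a common limit. If this limit is positive, the trajectories are so little curved that each of them heads to a point at infinity, and \eqref{eqn:tail} forces these points to coincide. Alignment then follows from the geometry of asymptotic geodesics.

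Section \ref{sect:prelim} sets the assumptions and collects standard estimates. Section \ref{sect:speed} contains the part of the argument that holds on every Cartan--Hadamard manifold. Pinched negative curvature is treated in Section \ref{sect:pinched}, and symmetric spaces in Section \ref{sect:sym}. In Section \ref{sect:hyp} we examine which asymptotic states are typical on $\bbh^n$ (Theorem \ref{thm:typical}). Two matrix lemmas are proved in the Appendix.

\section{Preliminaries}\label{sect:prelim}

We work under the following standing assumptions.
\smallskip

\noindent(\textbf{M}) $M$ is a Cartan--Hadamard manifold of dimension $n$: it is complete and simply connected, with sectional curvature $\mathcal K\leq0$.
\smallskip

\noindent(\textbf{C}) $\psi:[0,\infty)\to(0,\infty)$ is non-increasing and locally Lipschitz.
\smallskip

We write $\Psi(r)=\int_0^r\psi$. Two classes of manifolds will be singled out.
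\smallskip

\noindent(\textbf{Mp}) $n\geq 2$ and $-\Lambda^2\leq\mathcal K\leq-1$ for some $\Lambda\geq1$.
\smallskip

\noindent(\textbf{Ms}) $M$ is a symmetric space, possibly with a Euclidean factor.
\smallskip

Multiplying the metric by a constant changes neither the connection nor the validity of \eqref{eqn:tail}. The bound $-1$ in (\textbf{Mp}) is therefore only a normalization.

\subsection{Solutions and energy dissipation}

It is convenient to regard the weights as given functions of time, and to consider
\begin{equation}\label{eqn:gen}
\dot x_i=v_i,\qquad \nabla_tv_i=F_i:=\sum_{j=1}^N a_{ij}(t)\,(P_{ij}v_j-v_i),
\end{equation}
with continuous coefficients $0\leq a_{ij}=a_{ji}\leq\bar a$. The dissipation is
\[
D=\sum_{i,j}a_{ij}w_{ij}^2 .
\]
The next lemma is a form of the energy estimate of \cite{HKS}.

\begin{lemma}\label{lem:energy}
Along a solution of \eqref{eqn:gen},
\begin{equation}\label{eqn:speed}
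\frac{\mathrm d}{\mathrm dt}\|v_i\|^2=\sum_j a_{ij}\left(\|v_j\|^2-\|v_i\|^2-w_{ij}^2\right).
\end{equation}
The largest speed is non-increasing, $D$ and $\|F_i\|^2$ are integrable in time, and $|\dot d_{ij}|\leq w_{ij}$ almost everywhere.
\end{lemma}

\begin{proof}
Identity \eqref{eqn:speed} follows by expanding $w_{ij}^2$. Its right-hand side is nonpositive for a fastest agent. Summing over $i$ gives $\frac{\mathrm d}{\mathrm dt}\sum\|v_i\|^2=-D$, and $\|F_i\|^2\leq N\bar aD$ by the Cauchy--Schwarz inequality. The last claim follows from the first variation formula.
\end{proof}

The right-hand side of \eqref{eqn:model} is locally Lipschitz and the speeds are bounded, so solutions are unique and exist for all $t\geq0$. Moreover $d_{ij}(t)\leq C(1+t)$. If \eqref{eqn:tail} holds, the coefficients $a_{ij}=\psi(d_{ij})/N$ thus satisfy the following condition.
\smallskip

\noindent(\textbf{W}) There is a positive non-increasing function $a$, with $\int_0^\infty a=\infty$, such that $a_{ij}(t)\geq a(t)$ for all $i,j$ and $t\geq0$.

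\subsection{Comparison estimates}\label{subsect:comp}

Assume (\textbf{Mp}). Let $r$ be the distance to a point, and $\rho$ the distance to a complete unit speed geodesic $\gamma$. Where these functions are positive, Riccati comparison \cite{Esch} gives, for unit vectors $u$,
\begin{equation}\label{eqn:hess}
\Hess r(u,u)\geq 1-\langle\nabla r,u\rangle^2,\qquad
\Hess\rho(u,u)\geq\tanh\rho\,\bigl(1-\langle\nabla\rho,u\rangle^2\bigr).
\end{equation}

Let $\xi=\gamma(+\infty)$ be the endpoint of $\gamma$ in the boundary at infinity. Denote by $h$ the negative of the Busemann function of $\gamma$, so that $h(\gamma(s))=s$. By \cite{HI}, $h$ is of class $C^2$, $\nabla h$ is the unit vector pointing to $\xi$, and $\|\Hess h\|\leq\Lambda$. If $\gamma(s)$ is the point of $\gamma$ nearest to $x$, then $|h(x)-s|\leq\rho(x)$. Hence
\begin{equation}\label{eqn:height}
d\bigl(x,\gamma(h(x))\bigr)\leq2\rho(x),\qquad d(x,y)\leq|h(x)-h(y)|+2\rho(x)+2\rho(y).
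\end{equation}

\section{Non-integrable weights: the common speed}\label{sect:speed}

Here $M$ is any Cartan--Hadamard manifold, and we consider a solution of \eqref{eqn:gen} under (\textbf{W}).

\begin{lemma}\label{lem:sublinear}
There are times $t_k\to\infty$ such that $w_{ij}(t_k)\to0$ for all $i,j$. Furthermore,
\[
\liminf_{t\to\infty}\frac{d_{ij}(t)}{t}=0\qquad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
The first claim holds because $a\sum w_{ij}^2\leq D$ is integrable and $a$ is not.

If the second claim fails, then $\epsilon t\leq d_{ij}(t)\leq Ct$ for all $t\geq T$, with some $\epsilon,T>0$. Put $q=2C/\epsilon$. Then $d_{ij}(qt)-d_{ij}(t)\geq Ct$, and by the Cauchy--Schwarz inequality
\[
\int_t^{qt}w_{ij}^2\geq\int_t^{qt}\dot d_{ij}^{\,2}\geq \frac{C^2t}{q}.
\]
Taking $t=q^kT$ and summing, we get
\[
\int_T^\infty D\geq C^2T\sum_{k\geq0}q^{k-1}a(q^{k+1}T).
\]
The series diverges, since $a$ is non-increasing and not integrable. This contradicts Lemma \ref{lem:energy}.
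\end{proof}

Call a function $p:TM\to\bbr$ \emph{invariant} if it is smooth on each tangent space and is preserved by parallel transport along all curves.

\begin{proposition}\label{prop:speed}
Let $p\geq0$ be invariant. If $p(v_1(t_k))\to0$ along a subsequence of the times in Lemma \ref{lem:sublinear}, then $p(v_i(t))\to0$ as $t\to\infty$, for every $i$. In particular, all speeds $\|v_i(t)\|$ converge to a common limit $V\geq0$.
\end{proposition}

\begin{proof}
By invariance and Taylor's formula,
\[
\frac{\mathrm d}{\mathrm dt}p(v_i)=\sum_ja_{ij}\,\mathrm dp(v_i)[P_{ij}v_j-v_i]=\sum_ja_{ij}\left(p(v_j)-p(v_i)+O(w_{ij}^2)\right).
\]
The implied constant is uniform, since the speeds are bounded and parallel transport identifies the restrictions of $p$ to all tangent spaces. On summing over $i$ the differences cancel. Thus $\sum_ip(v_i)$ has a derivative of size $O(D)$, and so it converges. Along the given subsequence it tends to zero, because $w_{1i}(t_k)\to0$. This proves the first claim.

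For the second, choose a subsequence along which $\|v_1(t_k)\|$ has a limit $V$, and take $p(v)=(\|v\|^2-V^2)^2$.
\end{proof}

If $V=0$ the solution aligns trivially, and we say that it \emph{stops}. This refers to the velocities only, as the positions need not converge.

\section{Pinched negative curvature: asymptotic behaviour}\label{sect:pinched}

We now assume (\textbf{Mp}). The first lemma is an $L^2$ version of the classical fact that a curve of small geodesic curvature in such a manifold follows a geodesic ray.

\begin{lemma}\label{lem:angle}
Let $x(t)$ be a $C^2$ curve with velocity $v$ such that $\|v\|\to V>0$ and $\|\nabla_tv\|\in L^2(0,\infty)$. There is a point $\xi$ at infinity such that the angle $\alpha(t)$ between $v(t)$ and the direction to $\xi$ tends to zero and is square integrable near $t=\infty$.
\end{lemma}

\begin{proof}
Put $u=v/\|v\|$, $f=\|\nabla_tu\|\leq\|\nabla_tv\|/\|v\|$ and $c=V/\pi$. Choose $T$ so that $\|v\|\geq V/2$ on $[T,\infty)$ and $\|f\|_{L^2(T,\infty)}<\sqrt{2c}$.

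Let $r$ be the distance to $x(T)$, and let $\beta(t)$ be the angle between $u$ and $\nabla r$. Then $\beta(T+)=0$. As long as $\beta<\pi/2$, the function $r(x(t))$ is increasing and hence positive. Since $\nabla_tu\perp u$, \eqref{eqn:hess} gives
\[
\frac{\mathrm d}{\mathrm dt}\cos\beta=\|v\|\Hess r(u,u)+\langle\nabla_tu,\nabla r\rangle\geq\|v\|\sin^2\beta-f\sin\beta .
\]
Thus $\dot\beta\leq-c\beta+f$ wherever $0<\beta<\pi/2$, and
\[
\beta(t)\leq\int_T^te^{-c(t-s)}f(s)\dd s\leq\frac{\|f\|_{L^2(T,\infty)}}{\sqrt{2c}}<1 .
\]
Consequently $\beta$ never reaches $\pi/2$, and $r(x(t))\to\infty$.

Now fix $t'>T$ and apply the same argument to the curve traversed backwards from $t'$. It shows that, for $T\leq t<t'$, the angle between $u(t)$ and the direction to $x(t')$ is at most $\int_t^{t'}e^{-c(s-t)}f(s)\dd s$. Let $t'\to\infty$ along a sequence for which $x(t')$ converges to a point $\xi$ at infinity. We obtain
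\[
\alpha(t)\leq\int_t^\infty e^{-c(s-t)}f(s)\dd s,\qquad t\geq T.
\]
The right-hand side tends to zero, and it is square integrable by Young's inequality.
\end{proof}

\begin{lemma}\label{lem:track}
In the setting of Lemma \ref{lem:angle}, let $\gamma$ be any complete unit speed geodesic with $\gamma(+\infty)=\xi$, and let $\rho$ be the distance to $\gamma$. Then $\rho(x(t))\to0$ and $d(x(t),\gamma(Vt))=o(t)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eqn:parallelism}
\langle\nabla\rho,\nabla h\rangle\leq-\tanh\rho\qquad\text{where }\rho>0.
\end{equation}
Along a unit speed ray to $\xi$, the function $y=\sinh\rho$ is bounded. By \eqref{eqn:hess} it satisfies $y''\geq y$, that is $(y'+y)'\geq y'+y$, as long as it is positive. If $y'+y$ were positive initially, it would grow exponentially, and $y$ would stay positive and be unbounded. Hence $y'\leq-y$ initially, which is \eqref{eqn:parallelism}.

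It follows that $\frac{\mathrm d}{\mathrm dt}\rho(x)\leq\|v\|(\alpha-\tanh\rho(x))$ wherever $\rho(x)>0$. Since $\alpha\to0$ and $\|v\|\to V>0$, we get $\rho(x(t))\to0$. Finally, $\frac{\mathrm d}{\mathrm dt}h(x)=\|v\|\cos\alpha\to V$, so the second claim follows from \eqref{eqn:height}.
\end{proof}

\begin{proposition}\label{prop:pinched}
Under (\textbf{Mp}) and (\textbf{W}), every solution of \eqref{eqn:gen} aligns. If $V>0$, Lemma \ref{lem:angle} gives the same point $\xi$ for all agents.
\end{proposition}

\begin{proof}
We may assume $V>0$. By Lemma \ref{lem:energy}, Lemmas \ref{lem:angle} and \ref{lem:track} apply to each agent. Let $\xi_i$ and $\gamma_i$ be the corresponding points and geodesics. By Lemmas \ref{lem:sublinear} and \ref{lem:track}, the convex function $s\mapsto d(\gamma_i(s),\gamma_j(s))$ satisfies
\[
\liminf_{s\to\infty}\frac{d(\gamma_i(s),\gamma_j(s))}{s}=0 .
\]
It is therefore non-increasing, and $\xi_i=\xi_j=:\xi$.

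Fix one geodesic $\gamma$ ending at $\xi$. We now have
\begin{equation}\label{eqn:common}
\rho(x_i)\to0,\qquad \|v_i-V\nabla h(x_i)\|\to0\qquad\text{for all }i.
\end{equation}
It remains to compare $\nabla h$ at two points near $\gamma$, which may be far from each other. Let $\sigma:[0,\ell]\to M$ be the unit speed geodesic from $x$ to $y$, where $h(y)\geq h(x)$, and put $\eta=2\rho(x)+2\rho(y)$. The function $e=\|\nabla h-\sigma'\|$ is $\Lambda$-Lipschitz along $\sigma$, and by \eqref{eqn:height}
\[
\int_0^\ell e^2=2\bigl(\ell-h(y)+h(x)\bigr)\leq2\eta .
\]
Let $\delta>0$. If $\ell\geq\delta$, it follows that $e(0)$ and $e(\ell)$ are at most $\sqrt{2\eta/\delta}+\Lambda\delta$. As $\sigma'$ is parallel, the transport $P$ from $y$ to $x$ satisfies
\[
\|P\nabla h(y)-\nabla h(x)\|\leq2\sqrt{2\eta/\delta}+2\Lambda\delta .
\]
The same bound holds if $\ell<\delta$, because $\|\Hess h\|\leq\Lambda$. With \eqref{eqn:common} this gives $\limsup w_{ij}\leq2V\Lambda\delta$, and $\delta$ is arbitrary.
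\end{proof}

For any geodesic $\gamma$ and numbers $s_1,\dots,s_N$ and $V>0$, the curves $x_i(t)=\gamma(s_i+Vt)$ solve \eqref{eqn:model}. We call this solution a \emph{single file}; some of the $s_i$ may coincide. Single files turn out to be the only moving asymptotic states.

\begin{theorem}\label{thm:file}
Assume (\textbf{Mp}), (\textbf{C}) and \eqref{eqn:tail}. Every solution of \eqref{eqn:model} has exactly one of the following behaviours.

(i) It stops.

(ii) There are $V>0$, a unit speed geodesic $\gamma$, numbers $s_1,\dots,s_N$ and a function $s(t)$ with $\dot s\to V$, such that
\[
d\bigl(x_i(t),\gamma(s(t)+s_i)\bigr)\to0,\qquad\|v_i-V\nabla h(x_i)\|\to0\qquad\text{for all }i.
\]
In this case the solution flocks, and $d_{ij}(t)\to|s_i-s_j|$.
\end{theorem}

\begin{proof}
Suppose $V>0$, and take $\gamma$ as in \eqref{eqn:common}. We adapt the Lyapunov functional of Ha and Liu \cite{HL}, applying it to the heights $h_i=h(x_i)$ and to the squared speeds. Set
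\[
R=\max_ih_i-\min_ih_i,\qquad S=\max_i\|v_i\|^2-\min_i\|v_i\|^2 .
\]
These functions are locally Lipschitz. For large $t$ all speeds lie in $[V/2,2V]$, and $d_{ij}\leq R+1$ by \eqref{eqn:height} and \eqref{eqn:common}. Applying \eqref{eqn:speed} to a fastest and a slowest agent, we find for almost every large $t$ that
\begin{equation}\label{eqn:S}
\dot S\leq-\psi(R+1)S+D .
\end{equation}
Also $\dot h_i=\|v_i\|\cos\alpha_i$, with the angles $\alpha_i$ of Lemma \ref{lem:angle}. Therefore
\begin{equation}\label{eqn:R}
|\dot h_i-\dot h_j|\leq\frac SV+\epsilon,\qquad\epsilon:=V\sum_k\alpha_k^2,
\end{equation}
and $\epsilon$ is integrable near infinity. Combining the two estimates,
\[
\frac{\mathrm d}{\mathrm dt}\left(\frac SV+\Psi(R+1)\right)\leq\frac DV+\psi(0)\,\epsilon .
\]
The right-hand side is integrable, so $\Psi(R+1)$ is bounded. By \eqref{eqn:tail}, $R$ is bounded.

Now $\psi(R+1)$ has a positive lower bound, and \eqref{eqn:S} shows that $S$ is integrable. By \eqref{eqn:R}, each difference $h_i-h_1$ converges to a limit $s_i$. Statement (ii), with $s=h_1$, follows from \eqref{eqn:height} and \eqref{eqn:common}.
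\end{proof}

\section{Symmetric spaces and the alignment threshold}\label{sect:sym}

In higher rank, asymptotic geodesics need not approach each other, and a different argument is required. We carry it out in $\mathcal P_m=GL_m(\bbr)/O(m)$, the space of positive definite matrices, using the following standard description \cite[Chapter 2]{Eb}.

For a symmetric matrix $X$, let $[g,X]$ be the initial velocity of the geodesic $s\mapsto ge^{sX}O(m)$. Its length is the Frobenius norm $|X|$, and $[g,X]=[gk^{-1},kXk^{-1}]$ for $k\in O(m)$. If $g^{-1}g'=e^Sk$ is the polar decomposition, then the points represented by $g$ and $g'$ are at distance $|S|$, and the parallel transport between them is
\begin{equation}\label{eqn:transport}
[g',X]\longmapsto[g,kXk^{-1}] .
\end{equation}
Every $C^2$ curve has a lift $g(t)$ with $\dot g=gX$ and $X(t)$ symmetric. Its velocity is $[g,X]$ and its covariant acceleration is $[g,\dot X]$.

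Below, $H=\operatorname{diag}(\lambda_1I,\dots,\lambda_rI)$ with $\lambda_1>\dots>\lambda_r$, and all blocks refer to this splitting.

\begin{lemma}\label{lem:normal}
Let $\dot g=gX$, where $X$ is symmetric and $C^1$, $\dot X\in L^2(0,\infty)$, and the eigenvalues of $X(t)$ converge to those of $H$, with multiplicities. Then for large $t$
\[
g(t)k(t)^{-1}=c\,e^{tH}L(t)\,(I+Z(t)),
\]
where $c$ is constant and invertible, $k(t)$ is orthogonal, $L(t)$ is block diagonal, and
\[
kXk^{-1}\to H,\qquad Z\to0,\qquad |L|+|L^{-1}|\leq e^{o(t)} .
\]
\end{lemma}

\begin{proof}
This is proved in Appendix \ref{app:normal}.
\end{proof}

\begin{lemma}[cf.\ Li \cite{Li}]\label{lem:polar}
Let $k(A)$ denote the orthogonal polar factor of an invertible matrix $A$. For all matrices $U$ and $W$,
\[
|k(e^UAe^W)-k(A)|\leq2|U|+2|W| .
\]
\end{lemma}

\begin{proof}
A short proof is included in Appendix \ref{app:polar}.
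\end{proof}

\begin{proposition}\label{prop:sym}
Under (\textbf{W}), every solution of \eqref{eqn:gen} on $\mathcal P_m$ aligns.
\end{proposition}

\begin{proof}
Lift each trajectory, so that $\dot g_i=g_iX_i$. By Lemma \ref{lem:energy}, $\dot X_i\in L^2$. Along a subsequence of the times $t_k$, the eigenvalues of $X_1$ converge to those of some $H$ as above. The function
\[
p([g,X])=\sum_{q=1}^m(\tr X^q-\tr H^q)^2
\]
is invariant. By Proposition \ref{prop:speed}, the eigenvalues of every $X_i(t)$ converge to those of $H$.

Lemma \ref{lem:normal} now provides representatives $Y_i=c_ie^{tH}L_i(I+Z_i)$ of $x_i$, for which $v_i=[Y_i,H+o(1)]$. Fix $i,j$ and put $C=c_i^{-1}c_j$. Then
\[
Y_i^{-1}Y_j=(I+Z_i)^{-1}L_i^{-1}\bigl(e^{-tH}Ce^{tH}\bigr)L_j(I+Z_j).
\]
The $(a,b)$ block of $e^{-tH}Ce^{tH}$ is $e^{(\lambda_b-\lambda_a)t}C_{ab}$. If $C_{ab}\neq0$ for some $a>b$, the operator norm of $Y_i^{-1}Y_j$ grows exponentially. Its logarithm is at most $d_{ij}$, so this would contradict Lemma \ref{lem:sublinear}. Hence $C$ is block upper triangular.

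Write $C=C_1C_0$, where $C_0$ is block diagonal and $C_1-I$ is strictly block upper triangular. The matrix $e^{-tH}C_1e^{tH}$ tends to $I$ exponentially fast, and it still tends to $I$ after conjugation by $L_i$. Therefore
\[
Y_i^{-1}Y_j=(I+o(1))\,\bigl(L_i^{-1}C_0L_j\bigr)\,(I+o(1)).
\]
The middle factor is block diagonal, so its orthogonal polar factor commutes with $H$. By Lemma \ref{lem:polar} and \eqref{eqn:transport}, $P_{ij}v_j=[Y_i,H+o(1)]$. Thus $w_{ij}\to0$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $M$ be a finite Riemannian product of Cartan--Hadamard manifolds, each satisfying (\textbf{Mp}) up to scaling, or (\textbf{Ms}). Let $\psi$ satisfy (\textbf{C}), and let $N\geq2$. Then every solution of \eqref{eqn:model} aligns if and only if $\int_0^\infty\psi=\infty$.
\end{theorem}

\begin{proof}
Assume \eqref{eqn:tail}. A solution of \eqref{eqn:model} solves \eqref{eqn:gen} with coefficients satisfying (\textbf{W}). Geodesics and parallel transport in a product act factor by factor. Hence the projection of the solution to any factor solves \eqref{eqn:gen} with the same coefficients, and it suffices to prove alignment in each factor. Note that \eqref{eqn:gen} is unchanged when the metric is multiplied by a constant.

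Proposition \ref{prop:pinched} covers the pinched factors. A symmetric factor splits further into lines and irreducible symmetric spaces of noncompact type. Up to scaling, each of these is a complete totally geodesic submanifold of some $\mathcal P_m$ \cite[Section 2.6]{Eb}. Such an embedding preserves \eqref{eqn:gen} and the quantities $w_{ij}$, so Proposition \ref{prop:sym} applies.

For the converse, the usual one-dimensional example suffices. Start all agents at one point, with $N-1$ of them at rest and the last one moving with speed $V_0>\int_0^\infty\psi$. The motion stays on a geodesic, and the gap $r$ between the two groups satisfies $\ddot r=-\psi(r)\dot r$. Hence $w_{1N}=\dot r=V_0-\Psi(r)$ stays bounded away from zero.
\end{proof}

\begin{remark}
We compare these results with the closest earlier ones.
\smallskip

\noindent(i) \emph{Weights.} On $\bbh^n$, \cite[Theorem 4.1]{AHPS} requires a positive lower bound on the weight. Theorem \ref{thm:main} replaces it by the optimal condition \eqref{eqn:tail}, which includes $\psi(r)=\kappa(1+r^2)^{-\beta/2}$ for all $0\leq\beta\leq1$.
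\smallskip

\noindent(ii) \emph{Manifolds.} Variable curvature is treated in \cite{AS1} with the help of a bonding force. On the manifolds considered here, no such force is needed for alignment.
\smallskip

\noindent(iii) \emph{Asymptotic states.} The dichotomy in \cite[Theorem 4.2]{AHPS} concerns $\bbh^2$ and assumes flocking. Theorem \ref{thm:file} holds in all dimensions and in variable curvature. In the moving case it proves flocking, together with convergence of the mutual distances.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{thm:main} extends to every Cartan--Hadamard manifold. In that generality we obtain only the results of Section \ref{sect:speed}.
\end{remark}

\section{Hyperbolic space: typical behaviour}\label{sect:hyp}

Throughout this section $M=\bbh^n$ with $n\geq2$. We first show that alignment cannot be replaced by flocking in Theorem \ref{thm:main}.

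\begin{proposition}\label{prop:spread}
Let $\psi$ satisfy (\textbf{C}) and let $N$ be even. There are initial data with $w_{ij}=0$ for all $i,j$, and with arbitrarily small diameter and speeds, for which the diameter tends to infinity.
\end{proposition}

\begin{proof}
Work in a totally geodesic plane with metric $\cosh^2y\dd s^2+\mathrm dy^2$ and orthonormal frame $E_1=\partial_s/\cosh y$, $E_2=\partial_y$. Place half of the agents at $(s,y)$ with velocity $pE_1+qE_2$, and the other half at $(s,-y)$ with velocity $pE_1-qE_2$. The flow preserves this symmetry. The frame is parallel along the geodesic joining the two groups, so \eqref{eqn:model} gives
\[
\dot y=q,\qquad\dot p=-pq\tanh y,\qquad\dot q=p^2\tanh y-\psi(2y)\,q .
\]
Take $y(0)>0$, $p(0)>0$ and $q(0)=0$. Then $q\geq0$ and $y$ is non-decreasing. Moreover $p\cosh y$ is constant, and
\[
\frac{\mathrm d}{\mathrm dt}\Bigl(q+\tfrac12\Psi(2y)\Bigr)=p^2\tanh y .
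\]
If $y$ were bounded, the right-hand side would have a positive lower bound, and $q$ would be unbounded. This is impossible by Lemma \ref{lem:energy}.
\end{proof}

To decide which alternative in Theorem \ref{thm:file} is typical, we linearize at a single file. Assume that $\psi(d(x,y))$ is smooth on $M\times M$. In the hyperboloid model, with the Minkowski product $\langle\cdot,\cdot\rangle$, we have (see \cite{AHPS})
\[
\nabla_tv_i=\ddot x_i-\|v_i\|^2x_i,\qquad P_{ij}v_j=v_j+\frac{\langle x_i,v_j\rangle}{1-\langle x_i,x_j\rangle}(x_i+x_j).
\]
Let $\gamma(s)=(\cosh s,\sinh s,0)$, and perturb the single file $\gamma(s_i+Vt)$ by $\sigma_i$ along $\gamma$ and by $y_i\in\bbr^{n-1}$ in the remaining coordinates. Let primes denote derivatives with respect to $Vt$, and set
\[
b_{ij}=\frac{\psi(|s_i-s_j|)}{NV},\qquad\tau_{ij}=\tanh\frac{s_j-s_i}{2}.
\]
The linearized equations are
\begin{align}
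\sigma_i''&=\sum_jb_{ij}(\sigma_j'-\sigma_i'),\label{eqn:long}\\
y_i''&=y_i+\sum_jb_{ij}\bigl(y_j'-y_i'-\tau_{ij}(y_i+y_j)\bigr).\label{eqn:trans}
\end{align}

We next factor out the isometries. Let $\mathcal Z$ be the manifold of states for which $x_1=\gamma(0)$ and $v_1$ is a positive multiple of $\gamma'(0)$. Given a solution with $v_1\neq0$, choose an orthonormal frame along $x_1$ whose first vector is $v_1/\|v_1\|$ and whose other vectors have covariant derivatives proportional to $v_1$. At each time, apply the isometry that takes this frame to the standard frame at $\gamma(0)$. The result is a curve in $\mathcal Z$ that solves a smooth autonomous \emph{reduced system}
\[
\dot z=\mathcal X(z)-\mathcal A(z)\cdot z .
\]
Here $\mathcal X$ is the vector field of \eqref{eqn:model}, and $\mathcal A(z)$ is an infinitesimal isometry. Single files give equilibria. In case (ii) of Theorem \ref{thm:file} the reduced solution, which is defined for large $t$, converges to such an equilibrium.

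\begin{lemma}\label{lem:reduced}
At a single file, the linearized reduced system is the direct sum of \eqref{eqn:long} modulo a common constant, and of \eqref{eqn:trans} restricted to $\sum_iy_i\equiv0$.
\end{lemma}

\begin{proof}
At the equilibrium, $\mathcal A$ generates the translation along $\gamma$ with speed $V$. The term produced by varying $\mathcal A$ is tangent to the orbit of the isometry group, and the tangent space of $\mathcal Z$ is complementary to that of the orbit. The linearization is thus \eqref{eqn:long}--\eqref{eqn:trans} modulo infinitesimal isometries. These correspond to the solutions $\sigma_i\equiv\mathrm{const}$ and $y_i=e^{\pm(s_i+Vt)}y_*$, with $y_*\in\bbr^{n-1}$.

The summand in \eqref{eqn:trans} is antisymmetric in $(i,j)$, so $\bar y=\sum_iy_i$ solves $\bar y''=\bar y$. The isometric solutions realize each solution $\bar y$ exactly once. Hence $\bar y\equiv0$ defines an invariant complement to them.
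\end{proof}

\begin{theorem}\label{thm:typical}
Let $M=\bbh^n$ with $n\geq2$, and let $\kappa>0$.

(i) If $\psi\equiv\kappa$, then for every $N\geq2$ and Lebesgue almost every initial state the solution stops.

(ii) If $\psi(r)=\kappa(1+r^2)^{-1/2}$ and $N=3$, there is a nonempty open set of initial states for which the solution converges to a single file with positive speed, in the sense of Theorem \ref{thm:file}(ii).
\end{theorem}

\begin{proof}
(i) Here all $b_{ij}$ equal one number $b>0$. On the hyperplane $\sum y_i=0$, each scalar component of \eqref{eqn:trans} reads
\[
y''+Nb\,y'+(T-I)y=0,\qquad(Ty)_i=b\sum_j\tau_{ij}(y_i+y_j).
\]
The matrix $T$ has trace zero and maps $\bbr^N$ into the hyperplane. Its restriction therefore has trace zero, and so it has an eigenvalue $\theta$ with $\operatorname{Re}\theta\leq0$. The corresponding exponent
\[
\lambda=-\frac{Nb}2+\sqrt{\frac{N^2b^2}4+1-\theta}
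\]
has positive real part, since $\operatorname{Re}\sqrt\zeta\geq\sqrt{\operatorname{Re}\zeta}$ when $\operatorname{Re}\zeta>0$. Every single file is thus linearly unstable.

We conclude by a standard argument for non-isolated equilibria (cf.\ \cite{PP}). By the centre-stable manifold theorem \cite[Theorem III.7]{Shub}, each single file has a neighbourhood in $\mathcal Z$ such that the points whose forward orbits stay in it lie on a submanifold of positive codimension. Countably many of these neighbourhoods cover all single files. An orbit converging to a single file eventually stays in one of them, and the flow maps are diffeomorphisms onto their images. Hence the points of $\mathcal Z$ whose orbits converge to a single file form a null set.

The states with $v_1\neq0$ form a bundle over the unit tangent bundle, with fibre $\mathcal Z$, which is locally trivialized by isometries. By Theorem \ref{thm:file} and Fubini's theorem, the set of states with $V>0$ and $v_1(t)\neq0$ for all $t\geq0$ is null. Any solution with $V>0$ is in this set at some integer time, and (i) follows.

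(ii) Take $s_2-s_1=2\ell$, $s_3-s_2=\ell$ and $V=\kappa/(36\ell)$. As $\ell\to\infty$,
\[
(b_{12},b_{23},b_{13})\to(6,12,4),\qquad\tau_{12},\tau_{23},\tau_{13}\to1 .
\]
With these limiting values and $y_2=-y_1-y_3$, system \eqref{eqn:trans} becomes
\[
y_1''+16y_1'+3y_1+2(y_3'-y_3)=0,\qquad y_3''+28y_3'-5y_3+8(y_1'+y_1)=0 .
\]
Its characteristic polynomial is
\[
(\lambda^2+16\lambda+3)(\lambda^2+28\lambda-5)-16(\lambda^2-1)=\lambda^4+44\lambda^3+430\lambda^2+4\lambda+1 .
\]
The coefficients are positive and $44\cdot430\cdot4>4^2+44^2$. By the Routh--Hurwitz criterion all roots have negative real part. This remains true for large finite $\ell$, which we now fix.

Modulo a common constant, \eqref{eqn:long} is a five-dimensional system. It has two negative eigenvalues, coming from the graph Laplacian with weights $b_{ij}$. It also has a three-dimensional kernel, which is tangent to the manifold of single files, parametrized by $V$ and the two gaps. Thus zero is a semisimple eigenvalue of the linearized reduced system, its eigenspace is tangent to a manifold of equilibria, and all other eigenvalues have negative real part. By \cite[Theorem 2.1]{PSZ}, all reduced solutions starting near our equilibrium converge to nearby single files. The images of this neighbourhood under isometries form the required open set.
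\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:normal}}\label{app:normal}

The proof combines Kato's transport of spectral projections \cite[Section II.4]{Kato} with the usual block diagonalization of a perturbed exponential dichotomy \cite{Coppel}.

Let $\bar X(t)=\int_t^{t+1}X$. Since $\dot X\in L^2$, both $\bar X-X$ and $\frac{\mathrm d}{\mathrm dt}\bar X=X(t+1)-X(t)$ tend to zero. For large $t$, let $\Pi_a(t)$ be the spectral projection of $\bar X(t)$ for the eigenvalues near $\lambda_a$. The Riesz integral formula shows that $\Pi_a$ is $C^1$ and $\dot\Pi_a\to0$. The matrix $\Omega=\sum_a\dot\Pi_a\Pi_a$ is antisymmetric, tends to zero, and satisfies $[\Omega,\Pi_a]=\dot\Pi_a$.

Solve $\dot k=-k\Omega$ in $O(m)$. Then the matrices $k\Pi_ak^{-1}$ are constant, and we choose the initial value so that they are the projections onto the blocks of $H$. It follows that $kXk^{-1}\to H$, and that $Y=gk^{-1}$ satisfies
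\begin{equation}\label{eqn:Y}
\dot Y=Y(H+E),\qquad E=k(X+\Omega)k^{-1}-H\to0 .
\end{equation}

Use the subscripts $\mathrm d$ and $\mathrm o$ for the block diagonal and block off-diagonal parts of a matrix. We seek $Z=Z_{\mathrm o}$ such that
\[
\dot Z=ZH-HZ+G,\qquad G=((I+Z)E)_{\mathrm o}-BZ,\qquad B=((I+Z)E)_{\mathrm d}.
\]
It suffices to solve, on some interval $[T,\infty)$,
\[
Z_{ab}(t)=
\begin{cases}
\displaystyle\int_T^te^{(\lambda_b-\lambda_a)(t-s)}G_{ab}(s)\dd s,&\lambda_b<\lambda_a,\\[10pt]
\displaystyle-\int_t^\infty e^{(\lambda_b-\lambda_a)(t-s)}G_{ab}(s)\dd s,&\lambda_b>\lambda_a .
\end{cases}
\]
For $|Z|\leq1/2$, both $G$ and its Lipschitz constant in $Z$ are $O(|E|)$. For large $T$ the right-hand side is therefore a contraction on the set of continuous functions with $|Z|\leq1/2$. At the fixed point $G\to0$ and $B\to0$, and the integral formulas give $Z\to0$.

Let $\dot L=LB$ with $L(T)=I$. Then $L$ is block diagonal and $|L|+|L^{-1}|\leq e^{o(t)}$. The equation for $Z$ is equivalent to
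\[
(H+B)(I+Z)+\dot Z=(I+Z)(H+E).
\]
Since $L$ commutes with $H$, this says that the invertible matrix $e^{tH}L(I+Z)$ solves \eqref{eqn:Y}. It thus differs from $Y$ by a constant left factor. \qed

\section{Proof of Lemma \ref{lem:polar}}\label{app:polar}

For $0\leq s\leq1$, write $e^{sU}Ae^{sW}=S(s)k(s)$ with $S$ positive definite and $k$ orthogonal. Put $\Omega=k'k^{-1}$ and $\widehat W=kWk^{-1}$. Differentiation gives $S'+S\Omega=US+S\widehat W$. Subtracting the transpose,
\[
S\Omega+\Omega S=US-SU^T+S\widehat W-\widehat W^TS .
\]
In an orthonormal eigenbasis of $S$, with eigenvalues $\mu_a>0$, this reads
\[
(\mu_a+\mu_b)\Omega_{ab}=\mu_b(U_{ab}-\widehat W_{ba})+\mu_a(\widehat W_{ab}-U_{ba}).
\]
Hence $|k'|=|\Omega|\leq2|U|+2|W|$, and the claim follows by integration in $s$. \qed

\end{document}
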